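\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\one}{\mathds{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\der}{\mathrm{d}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\smallskip\noindent #1. \textit{#2}.}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Segregated solutions by particles]{Segregated solutions of a cross-diffusion system \\ with drifts: a short proof by particles}
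\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Santambrogio and Schulz on the global existence of segregated weak solutions of a one-dimensional degenerate cross-diffusion system with independent Lipschitz drifts, under the same assumptions. The solution is the limit of a system of ordinary differential equations for ordered particles. Two estimates suffice: a two-point maximum principle and an energy inequality. The argument also recovers their theorem on the associated Lagrangian problem, and it bounds the densities at every positive time, explicitly and independently of the initial data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about two probability densities $\varrho,\mu$ on the real line which evolve by
\begin{equation}\label{eq:main}
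\left\lbrace\begin{aligned}
&\partial_t\varrho=\partial_x\big(\varrho\,\partial_x(f'(\varrho+\mu)+V)\big),\\
&\partial_t\mu=\partial_x\big(\mu\,\partial_x(f'(\varrho+\mu)+W)\big),
\end{aligned}\right.
\end{equation}
with $f$ convex and $V,W$ Lipschitz. We look for \emph{segregated} solutions, for which $\varrho\mu=0$. In terms of the pressure $P(s)=sf'(s)-f(s)$, the total density $S=\varrho+\mu$ obeys
\begin{equation}\label{eq:sum}
\partial_tS=\partial_{xx}P(S)+\partial_x(\varrho V'+\mu W').
\end{equation}

\subsection{Context and novelty}

\subsubsection{Earlier work on system \eqref{eq:main}}
Without drifts, \eqref{eq:main} models populations which disperse to avoid crowding \cite{GP}, and the persistence of segregation goes back to \cite{BGHP}. With drifts, Kim and M\'esz\'aros \cite{KM} obtained segregated solutions under ordering conditions on the data and the potentials. Santambrogio and Schulz \cite{SS} removed these conditions; theirs is the theorem that we reprove. Weak solutions which are allowed to mix are constructed in \cite{MP,Parker,Sk} and the references therein. Those results do not imply that of \cite{SS}: segregated data can also give rise to mixing solutions, and vanishing viscosity may select the latter \cite{CJSY,EP}.

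\subsubsection{Novelty}
The proof in \cite{SS}, the only one we know, uses minimising movements for the quantile function of $S$ in $L^2\cap BV_\loc$. It requires the lower semicontinuity of the energy on that space, a competitor construction to reach the Euler--Lagrange equation, an optimality condition on the singular part of the derivative, a Minty--Browder argument with boundary terms, and Lusin's theorem with the coarea formula for the drift. None of these steps is needed below. We use the Cauchy--Lipschitz theorem, weak compactness and elementary real analysis, and no result from the papers cited. We also obtain the bound \eqref{eq:smoothing}, which is not in \cite{SS}.

Several ideas are borrowed. The description of segregation by a fixed set of mass labels, and the resulting Lagrangian problem, are those of \cite{SS}. Nearest-neighbour particle schemes for a single diffusion equation come from \cite{GT,Russo}; see also \cite{MO}. The closest to ours is in \cite{DRR}, where energy dissipation is likewise used to control the discrete pressure gradient. Lemma \ref{lem:max} is a discrete form of Kruzhkov's doubling of the space variable \cite{Kr}, as developed in \cite{AC}. For the porous medium equation without drift, a smoothing effect for the particles is derived by a different method in \cite{DM}.

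\subsection{Set-up}

\subsubsection{Segregation}
Let $F_t(x):=\int_{-\infty}^xS_t\in[0,2]$. As in \cite{SS}, we fix a Borel set $A\subset(0,2)$ of measure one and require
\begin{equation}\label{eq:seg}
\varrho_t=S_t\,\one_A(F_t),\qquad \mu_t=S_t\,\one_{A^c}(F_t).
\end{equation}
Thus the mass labels $y\in A$ belong to the first species at all times, and the others to the second. The drift acting on the label $y$ at the point $x$ is
\begin{equation}\label{eq:b}
b(y,x):=\one_A(y)V'(x)+\one_{A^c}(y)W'(x).
\end{equation}

\subsubsection{Strategy}
Formally, the position $u_t(y)=F_t^{-1}(y)$ of the label $y$ solves
\begin{equation}\label{eq:formal}
\partial_tu=-\partial_yP(1/\partial_yu)-b(y,u).
\end{equation}
We discretise \eqref{eq:formal} in $y$, but pass to the limit in the variable $x$, and only in the equation \eqref{eq:sum} for the sum. There the drift is \emph{linear} in $(\varrho,\mu)$, so weak convergence handles it, however rough $A$, $V'$ and $W'$ are. Jumps of $u_t$ are just intervals where $S_t=0$ and need no separate treatment. The equations for the two species come last, from the observation that \eqref{eq:sum} already determines the velocity $\partial_tu$ of almost every label.

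\subsection{Plan of the paper and notations}
Two facts on monotone functions are recalled in \S\ref{sec:func}, and the theorems are stated in \S\ref{sec:results}. The two estimates are proved in \S\ref{sec:scheme}. We take the limit in \S\ref{sec:limit} and return to \eqref{eq:main} in \S\ref{sec:system}.

We write $\leb$ for Lebesgue measure, $\|\cdot\|$ for the norm of $L^2(0,2)$, $v_\sharp$ for the pushforward by $v$, and $L:=\max\{\|V'\|_{L^\infty},\|W'\|_{L^\infty}\}$. Absolutely continuous measures are identified with their densities. The set $\mathrm{Prob}_2(\R)$ consists of the probability measures with finite second moment, and $W_2$ is the quadratic Wasserstein distance. A subscript $t$ indicates evaluation at time $t$.

\section{Functional Framework}\label{sec:func}

Non-decreasing functions $v:(0,2)\to\R$ are taken right-continuous, and we decompose $\partial_yv=v'\leb+(\partial_yv)_s$ into absolutely continuous and singular parts.

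\begin{lemma}[Monotone functions]\label{lem:mono}\leavevmode
\begin{enumerate}
\item[(i)] If non-decreasing functions $v_n$ converge weakly in $L^2(0,2)$ to $v$, then $v$ is non-decreasing and $v_n\to v$ a.e.
\item[(ii)] Let $v$ be non-decreasing with $v_\sharp\leb=S\in L^1(\R)$, and let $F(x)=\int_{-\infty}^xS$. Then $F(v(y))=y$ for all $y\in(0,2)$, and
\begin{equation}\label{eq:cov}
v_\sharp(g\leb)=(g\circ F)\,S\qquad\text{for all }g\in L^1(0,2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The non-decreasing functions form a closed convex set, which therefore contains $v$. At a continuity point $y$ of $v$, let $n\to\infty$ and then $\varepsilon\to0$ in
$\frac1\varepsilon\int_{y-\varepsilon}^yv_n\le v_n(y)\le\frac1\varepsilon\int_y^{y+\varepsilon}v_n$.

(ii) Since $S$ has no atoms, $v$ is strictly increasing, so $F(v(y))=\leb(\{v\le v(y)\})=y$. Hence $\int\psi(v)g\d y=\int\psi(v)g(F(v))\d y=\int\psi\,(g\circ F)S\d x$ for every bounded Borel function $\psi$.
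\end{proof}

\section{Main Results}\label{sec:results}

The notion of solution and the hypotheses on $f$ are those of \cite{SS}.

\begin{definition}[Segregated weak solution]\label{def:sol}
A pair of curves $(\varrho_t,\mu_t)$ of probability densities on $\R$, with sum $S_t$, is a \emph{segregated weak solution} of \eqref{eq:main} when the following hold: \eqref{eq:seg} is satisfied for some $A$; $S_t\in L^\infty(\R)$ for a.e.~$t$; $\sqrt S\,\partial_xf'(S)\in L^2_\loc(0,\infty;L^2(\R))$; and, for each $\varphi\in C^1_c(\R)$ and a.e.~$t>0$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\frac{\der}{\der t}\int_\R\varphi\varrho_t\d x&=-\int_\R\varphi'\varrho_t\,\partial_x\big(f'(S_t)+V\big)\d x,\\
\frac{\der}{\der t}\int_\R\varphi\mu_t\d x&=-\int_\R\varphi'\mu_t\,\partial_x\big(f'(S_t)+W\big)\d x.
\end{aligned}
\end{equation}
\end{definition}

As in \cite{SS}, the derivative $\partial_xf'(S_t)$ is taken on $\{S_t>0\}$, and the products containing it are zero elsewhere. For our solution and a.e.~$t$, this set is open, $f'(S_t)$ is locally absolutely continuous on it, and $S_t\partial_xf'(S_t)=\partial_xP(S_t)$ in the sense of distributions on all of $\R$ (Lemma \ref{lem:velocity}).

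\begin{assumption}\label{ass:f}
The function $f\in C([0,\infty))\cap C^2((0,\infty))$ is strictly convex, with $f(0)=0$. The function $\tilde f(s):=sf(1/s)$ satisfies $\tilde f'(s)\to-\infty$ as $s\to0^+$. There are $C>0$ and $\alpha\in(\frac13,1)$ such that $f(s)\ge-Cs^\alpha$ for all $s\ge0$.
\end{assumption}

\begin{rem}[Properties of $P$]\label{rem:P}
We have $\tilde f'(s)=-P(1/s)$ and $P'(s)=sf''(s)$, and convexity gives $0\le P(s)\le f(2s)-2f(s)$. Hence, with $P(0):=0$, the function $P$ is an increasing homeomorphism of $[0,\infty)$. Also $\tilde f$ is convex and decreasing; we set $\tilde f(0):=\tilde f(0^+)\in(-\infty,\infty]$. Finally, $P(s_2)-P(s_1)=\int_{s_1}^{s_2}sf''(s)\d s$ lies between $s_1$ and $s_2$ times $f'(s_2)-f'(s_1)$. Therefore
\begin{equation}\label{eq:G}
G:=f'\circ P^{-1}\in C^1((0,\infty)),\qquad G'=1/P^{-1},
\end{equation}
even if $f''$ has zeros.
\end{rem}

\begin{thm}[Existence of segregated solutions]\label{thm:main}
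Suppose that Assumption \ref{ass:f} holds and that $V,W$ are Lipschitz. Let $\varrho_0,\mu_0\in L^1(\R)\cap\mathrm{Prob}_2(\R)$ be segregated, i.e.~$\varrho_0\mu_0=0$ a.e., and let $S_0=\varrho_0+\mu_0$ have finite energy $\int_\R f(S_0)\d x$. Then \eqref{eq:main} has a segregated weak solution with $\varrho_t\to\varrho_0$ and $\mu_t\to\mu_0$ in $W_2$ as $t\to0^+$. In addition, $\sqrt S\,\partial_xf'(S)\in L^2((0,T)\times\R)$ for all $T>0$, and
\begin{equation}\label{eq:smoothing}
\|S_t\|_{L^\infty}\le M(t):=P^{-1}\big(P(1/t)+2(L+1)\big)\qquad\text{for every }t>0.
\end{equation}
\end{thm}

\begin{rem}[On the initial data]
The condition $\varrho_0\mu_0=0$ is announced in the introduction of \cite{SS}, though not repeated in the statement of the theorem there. It is forced by the conclusion. Indeed, by \eqref{eq:cov}, the relation \eqref{eq:seg} is equivalent to $\int_{-\infty}^x\varrho_t=\leb(A\cap(0,F_t(x)))$ for all $x$. This passes to the limit $t\to0^+$, because the initial data have no atoms.
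\end{rem}

The same construction gives the second theorem of \cite{SS}.

\begin{thm}[The Lagrangian equation]\label{thm:lag}
Take $f,V,W$ as in Theorem \ref{thm:main} and $b$ as in \eqref{eq:b}. Let $u_0\in L^2(0,2)$ be non-decreasing, with $\int_0^2\tilde f(u_0')\d y<\infty$. There is a curve $u$ of non-decreasing functions, starting from $u_0$, such that for all $T>0$
\[
u\in H^1(0,T;L^2(0,2))\cap L^\infty(0,T;BV_\loc(0,2)),\qquad 0\le-\tilde f'(u')\in L^2(0,T;H^1_0(0,2)),
\]
and
\begin{equation}\label{eq:lag}
\partial_tu=\partial_y\big(\tilde f'(u')\big)-b(y,u)\qquad\text{a.e.~in }(0,\infty)\times(0,2).
\end{equation}
For a.e.~$t$, we have $\essinf u_t'\ge1/M(t)$, and $(\partial_yu_t)_s$ is concentrated on the zero set of the continuous representative of $\tilde f'(u_t')$.
\end{thm}

\section{Particle Scheme for the Lagrangian Problem}\label{sec:scheme}

We treat both theorems at once. In Theorem \ref{thm:lag}, $u_0$ and $A$ are given. For Theorem \ref{thm:main}, we take
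\[
u_0(y):=\inf\{x:F_0(x)>y\},\qquad A:=\{y\in(0,2):\varrho_0(u_0(y))>0\},
\]
with a Borel representative of $\varrho_0$. Then $(u_0)_\sharp\leb=S_0$, so $u_0\in L^2(0,2)$. Since the data are segregated, $\varrho_0=S_0\one_{\{\varrho_0>0\}}$, whence
\begin{equation}\label{eq:init}
(u_0)_\sharp(\one_A\leb)=\varrho_0,\qquad(u_0)_\sharp(\one_{A^c}\leb)=\mu_0,\qquad\leb(A)=1.
\end{equation}

Let $N\ge2$ and $h:=2/N$. For $1\le i\le N$, let $I_i:=[(i-1)h,ih)$, let $y_i$ be its midpoint, and let $\theta_i:=\leb(A\cap I_i)/h$. Given positions $x_1<\dots<x_N$, we define, for $1\le i<N$,
\[
s_i:=\frac h{x_{i+1}-x_i},\qquad p_i:=P(s_i),\qquad
b_i:=\frac1{x_{i+1}-x_i}\int_{x_i}^{x_{i+1}}\big(\theta_iV'+(1-\theta_i)W'\big)\d x,
\]
and we put $p_0=p_N=b_N:=0$. Note that $|b_i|\le L$. The scheme is
\begin{equation}\label{eq:ode}
\dot x_i=\frac{p_{i-1}-p_i}h-b_i,\qquad x_i(0)=u_0(y_i)+hy_i\qquad(1\le i\le N).
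\end{equation}
The term $hy_i$ separates the particles in case $u_0$ has flat parts. Each $b_i$ is a combination of difference quotients of $V$ and $W$, so the right-hand side is locally Lipschitz on the open set $\{x_1<\dots<x_N\}$. Thus \eqref{eq:ode} has a maximal $C^1$ solution in this set, defined on some interval $[0,T^*)$.

\begin{lemma}[Two-point maximum principle]\label{lem:max}
We have $T^*=\infty$, and $s_i(t)\le M(t)$ for all $t>0$ and $1\le i<N$.
\end{lemma}

\begin{proof}
Fix $t_0\in(0,T^*)$.

\step{1}{A barrier}
Define $d_1,\dots,d_N>0$ by
\[
P(h/d_k)=P(1/t_0)+(L+1)(2-kh),
\]
so that $d_k\le ht_0$. Let $\omega_0:=0$ and $\omega_k:=d_1+\dots+d_k\le2t_0$. Set
\[
\Delta_{i,j}(t):=\omega_{j-i}-\big(x_j(t)-x_i(t)\big),\qquad\Delta(t):=\max_{1\le i\le j\le N}\Delta_{i,j}(t).
\]
Then $\Delta\ge0$ and $\Delta(0)\le2t_0$.

\step{2}{A maximising pair moves apart}
Suppose that $\Delta(t)=\Delta_{i,j}(t)>0$, so that $k:=j-i\ge1$. The inequality $\Delta_{i,j}\ge\Delta_{i,j-1}$ reads $x_j-x_{j-1}\le d_k$, and so $p_{j-1}\ge P(h/d_k)$. If $j<N$, the inequality $\Delta_{i,j}\ge\Delta_{i,j+1}$ reads $x_{j+1}-x_j\ge d_{k+1}$, and so $p_j\le P(h/d_{k+1})$. This last bound also holds for $j=N$, since $p_N=0$. Hence $p_{j-1}-p_j\ge(L+1)h$, and \eqref{eq:ode} gives $\dot x_j\ge1$. Comparing in the same way with $\Delta_{i+1,j}$ and $\Delta_{i-1,j}$ gives $p_i-p_{i-1}\ge(L+1)h$ and $\dot x_i\le-1$. Therefore $\dot\Delta_{i,j}(t)\le-2$.

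\step{3}{Conclusion}
As a maximum of finitely many $C^1$ functions, $\Delta$ is locally Lipschitz, and for a.e.~$t$ its derivative is that of any maximising pair. Thus $\dot\Delta\le-2$ a.e.~on $\{\Delta>0\}$, which forces $\Delta(t_0)=0$. In particular $x_{i+1}-x_i\ge d_1$ at time $t_0$, that is, $s_i(t_0)\le h/d_1\le M(t_0)$.

If $T^*$ were finite, then on $[T^*/2,T^*)$ the gaps would be bounded below and the velocities bounded. The solution would stay in a compact subset of $\{x_1<\dots<x_N\}$, contradicting maximality.
\end{proof}

We now introduce the piecewise constant functions
\[
u^N_t:=x_i(t)\ \text{ on }I_i,\qquad
(\varrho^N_t,\mu^N_t):=\big(\theta_is_i(t),(1-\theta_i)s_i(t)\big)\ \text{ on }[x_i(t),x_{i+1}(t)).
\]
The two densities are extended by zero outside $[x_1(t),x_N(t))$, and $S^N:=\varrho^N+\mu^N$.

\begin{lemma}[Energy estimate]\label{lem:energy}
For each $T>0$, the sequence $u^N$ is bounded in $H^1(0,T;L^2(0,2))$.
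\end{lemma}

\begin{proof}
Let $E(t):=\int_\R f(S^N_t)\d x=h\sum_{i<N}\tilde f\big((x_{i+1}-x_i)/h\big)$. Constants do not depend on $N$.

\step{1}{Initial bounds}
By monotonicity, $|u_0|\ge|u_0(y_i)|$ on one half of $I_i$. So $h\sum_iu_0(y_i)^2\le2\|u_0\|^2$, and $\|u^N_0\|\le C$. Put $\ell_i:=u_0(y_{i+1})-u_0(y_i)$. As $\tilde f$ decreases, $E(0)\le h\sum_{i<N}\tilde f(\ell_i/h)$. Jensen's inequality gives
\[
h\tilde f(\ell_i/h)=\ell_if(h/\ell_i)\le\int_{u_0(y_i)}^{u_0(y_{i+1})}f(S_0)\d x
\qquad\text{or}\qquad
h\tilde f(\ell_i/h)\le\int_{y_i}^{y_{i+1}}\tilde f(u_0')\d y.
\]
The first bound applies in Theorem \ref{thm:main}, where $S_0$ has mass $h$ on the interval of integration. The second applies in Theorem \ref{thm:lag}, because $\ell_i\ge\int_{y_i}^{y_{i+1}}u_0'$. The positive part of the integrand is integrable in either case, so $E(0)\le C$.

\step{2}{Dissipation}
Summing by parts and using \eqref{eq:ode},
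\begin{equation}\label{eq:diss}
\dot E=-\sum_{i<N}p_i(\dot x_{i+1}-\dot x_i)=-h\sum_{i\le N}\dot x_i(\dot x_i+b_i)\le-\frac12\|\partial_tu^N_t\|^2+L^2.
\end{equation}

\step{3}{Closing the estimate}
We have $\int S^N_t\le2$ and $\int x^2S^N_t\le\frac h2\sum_{i<N}(x_i^2+x_{i+1}^2)\le\|u^N_t\|^2$. By Assumption \ref{ass:f} and H\"older's inequality,
\[
-E(t)\le C\Big(\int_\R(1+x^2)S^N_t\d x\Big)^\alpha\Big(\int_\R(1+x^2)^{-\frac\alpha{1-\alpha}}\d x\Big)^{1-\alpha}\le C\big(1+\|u^N_t\|^2\big)^\alpha,
\]
where the second integral is finite because $\alpha>\frac13$. Let $D:=\int_0^T\|\partial_tu^N_t\|^2\d t$. Then $\|u^N_t\|^2\le C+2TD$ on $[0,T]$, and integrating \eqref{eq:diss} gives
\[
\tfrac12D\le C+L^2T+C(1+TD)^\alpha.
\]
Since $\alpha<1$, this bounds $D$, and with it $\sup_{t\le T}\|u^N_t\|$.
\end{proof}

\section{Solution of the Lagrangian Problem}\label{sec:limit}

\begin{prop}[Many-particle limit]\label{prop:limit}
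There is a curve $u$ of non-decreasing functions, starting from $u_0$ and lying in $H^1(0,T;L^2(0,2))$ for all $T>0$, such that the measures
\[
\varrho_t:=(u_t)_\sharp(\one_A\leb),\qquad\mu_t:=(u_t)_\sharp(\one_{A^c}\leb),\qquad S_t:=(u_t)_\sharp\leb
\]
have densities bounded by $M(t)$ for every $t>0$. For a.e.~$t$ and all $\psi\in C^1_c(\R)$,
\begin{equation}\label{eq:limit}
\int_0^2\psi(u_t)\,\partial_tu_t\d y=\int_\R P(S_t)\psi'\d x-\int_\R\psi\,(\varrho_tV'+\mu_tW')\d x.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:energy}, along a subsequence, $u^N\rightharpoonup u$ in $H^1(0,T;L^2(0,2))$ for all $T$. For each $t\ge0$ it follows that $u^N_t\rightharpoonup u_t$ in $L^2(0,2)$. By Lemma \ref{lem:mono}(i), $u_t$ is non-decreasing and $u^N_t\to u_t$ a.e. Since $u^N_0\to u_0$ at the continuity points of $u_0$, the curve starts from $u_0$.

\step{1}{Weak convergence of the densities}
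Let $\psi\in C^1_c(\R)$. The mass of $\varrho^N_t$ on $[x_i,x_{i+1})$ is $h\theta_i$, and $\int_A\psi(u^N_t)\d y=h\sum_{i\le N}\theta_i\psi(x_i)$. Therefore
\[
\Big|\int_\R\psi\varrho^N_t\d x-\int_A\psi(u^N_t)\d y\Big|\le h\big(\|\psi'\|_{L^1}+\|\psi\|_{L^\infty}\big),
\]
and $\varrho^N_t\to\varrho_t$ in the sense of distributions. The same holds for $\mu^N_t$ and $S^N_t$. For $t>0$, all three are bounded by $M(t)$, by Lemma \ref{lem:max}. So are their limits, and the convergence is weak-* in $L^\infty(\R)$.

\step{2}{Strong convergence of the pressure}
By \eqref{eq:ode}, the total variation of $P(S^N_t)$ on $\R$ is
\[
\sum_{i\le N}|p_{i-1}-p_i|=h\sum_{i\le N}|\dot x_i+b_i|\le\sqrt2\,\|\partial_tu^N_t\|+2L.
\]
Let $S^{N,\varepsilon}_t(x)$ and $S^\varepsilon_t(x)$ be the means of $S^N_t$ and $S_t$ over $[x,x+\varepsilon]$. As $P$ is increasing, $P(S^{N,\varepsilon}_t(x))$ lies between the extreme values of $P(S^N_t)$ on that interval. It thus differs from $P(S^N_t(x))$ by at most the variation of $P(S^N_t)$ on $[x,x+\varepsilon]$. Integrating in $x$,
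\begin{equation}\label{eq:average}
\big\|P(S^N_t)-P(S^{N,\varepsilon}_t)\big\|_{L^1(\R)}\le\varepsilon\big(\sqrt2\,\|\partial_tu^N_t\|+2L\big).
\end{equation}
By Step 1, $S^{N,\varepsilon}\to S^\varepsilon$ pointwise as $N\to\infty$. By Lebesgue's differentiation theorem, $S^\varepsilon\to S$ a.e.~as $\varepsilon\to0$; this also provides a jointly measurable version of $S$. These functions are uniformly bounded on any compact set $K\subset(0,\infty)\times\R$. Hence \eqref{eq:average}, Lemma \ref{lem:energy} and dominated convergence give
\[
\limsup_{N\to\infty}\|P(S^N)-P(S)\|_{L^1(K)}\le C_K\,\varepsilon+\|P(S^\varepsilon)-P(S)\|_{L^1(K)}\longrightarrow0\qquad\text{as }\varepsilon\to0.
\]

\step{3}{The equation}
Multiply \eqref{eq:ode} by $h\psi(x_i)$ and sum by parts. Since $hb_i=\int_{x_i}^{x_{i+1}}(\varrho^N_tV'+\mu^N_tW')\d x$ for $i<N$, we get
\begin{align*}
\int_0^2\psi(u^N_t)\,\partial_tu^N_t\d y&=\sum_{i<N}p_i\big(\psi(x_{i+1})-\psi(x_i)\big)-h\sum_{i<N}\psi(x_i)b_i\\
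&=\int_\R P(S^N_t)\psi'\d x-\int_\R\psi\,(\varrho^N_tV'+\mu^N_tW')\d x+r^N_t,
\end{align*}
with $|r^N_t|\le Lh\|\psi'\|_{L^1}$. Integrate against $\chi\in C_c((0,\infty))$ and let $N\to\infty$. On the left, $\psi(u^N)$ converges strongly and $\partial_tu^N$ weakly in $L^2((0,T)\times(0,2))$. The pressure term converges by Step 2. The drift term is bounded by $2L\|\psi\|_{L^\infty}$ and converges at every $t>0$ by Step 1, because $\psi V',\psi W'\in L^1(\R)$. This proves \eqref{eq:limit} for each $\psi$ and a.e.~$t$. A countable dense family of test functions makes the exceptional times independent of $\psi$.
\end{proof}

Taking $g=\one_A$ and $g=\one_{A^c}$ in \eqref{eq:cov} shows that \eqref{eq:seg} holds for every $t>0$. Define, $S_t$-almost everywhere, the velocity and the drift
\[
w_t:=(\partial_tu_t)\circ F_t,\qquad\beta_t(x):=b(F_t(x),x).
\]
By \eqref{eq:cov} and \eqref{eq:seg},
\begin{equation}\label{eq:wbeta}
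\int_\R w_t^2S_t\d x=\|\partial_tu_t\|^2,\qquad|\beta_t|\le L,\qquad\varrho_t\beta_t=\varrho_tV',\qquad\mu_t\beta_t=\mu_tW'.
\end{equation}

\begin{lemma}[Identification of the velocity]\label{lem:velocity}
For a.e.~$t$, the density $S_t$ has a continuous representative, and
\begin{equation}\label{eq:dP}
\partial_xP(S_t)=-S_t(w_t+\beta_t)\in L^1(\R)
\end{equation}
in the sense of distributions. On the open set $\{S_t>0\}$, the function $f'(S_t)$ is locally absolutely continuous and
\begin{equation}\label{eq:darcy}
w_t=-\partial_xf'(S_t)-\beta_t\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, the left-hand side of \eqref{eq:limit} equals $\int\psi w_tS_t\d x$. With \eqref{eq:wbeta}, this turns \eqref{eq:limit} into \eqref{eq:dP}. So $P(S_t)$ is absolutely continuous, and $S_t$ is continuous. Where $S_t>0$ we have $f'(S_t)=G(P(S_t))$, and \eqref{eq:G} gives $\partial_xf'(S_t)=\partial_xP(S_t)/S_t$.
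\end{proof}

The next proof is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Take $u$ from Proposition \ref{prop:limit}. The $BV_\loc$ bound holds because monotone functions which are bounded in $L^2(0,2)$ are uniformly bounded on compact subintervals. Fix a time at which Lemma \ref{lem:velocity} applies, and set
\[
Q_t(y):=-\int_0^y\big(\partial_tu_t(z)+b(z,u_t(z))\big)\d z.
\]

\step{1}{The function $Q_t$ is the pressure}
The set $\{u_t\le x\}$ is an interval with endpoints $0$ and $F_t(x)$, so $Q_t(F_t(x))=-\int_{-\infty}^xS_t(w_t+\beta_t)$. By \eqref{eq:dP}, $P(S_t)$ has limits at $\pm\infty$, and these vanish because $S_t$ is integrable. It follows that $Q_t\circ F_t=P(S_t)$ and $Q_t(2)=0$. Consequently $Q_t=P(S_t\circ u_t)\ge0$ on $(0,2)$, and $Q\in L^2(0,T;H^1_0(0,2))$.

\step{2}{The derivative of $u_t$}
The set $\{Q_t=0\}$ has measure $\int_{\{S_t=0\}}S_t\d x=0$. If $Q_t(y)>0$, then the $C^1$ function $F_t$ has positive derivative at $u_t(y)$. By the inverse function theorem, $u_t$ is then $C^1$ near $y$, with $u_t'=1/(S_t\circ u_t)\ge1/M(t)$. Hence $(\partial_yu_t)_s$ is concentrated on $\{Q_t=0\}$, and $-\tilde f'(u_t')=P(1/u_t')=Q_t$ a.e. Differentiating the definition of $Q_t$ gives \eqref{eq:lag}.
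\end{proof}

\section{Existence of Segregated Solutions}\label{sec:system}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varrho_t,\mu_t$ from Proposition \ref{prop:limit}. By \eqref{eq:init}, they are probability densities which agree with the data at $t=0$. We have already proved \eqref{eq:seg} and \eqref{eq:smoothing}. Using $(u_t,u_0)$ to couple the measures,
\[
W_2^2(\varrho_t,\varrho_0)+W_2^2(\mu_t,\mu_0)\le\|u_t-u_0\|^2\le t\int_0^t\|\partial_su_s\|^2\d s\longrightarrow0\qquad\text{as }t\to0^+.
\]
By \eqref{eq:wbeta} and \eqref{eq:darcy},
\[
\big\|\sqrt{S_t}\,\partial_xf'(S_t)\big\|_{L^2(\R)}\le\|\partial_tu_t\|+\sqrt2\,L,
\]
and the right-hand side belongs to $L^2(0,T)$ for all $T$.

Finally, let $\varphi\in C^1_c(\R)$. Since $u\in H^1(0,T;L^2(0,2))$, the function $t\mapsto\int\varphi\varrho_t\d x=\int_A\varphi(u_t)\d y$ is absolutely continuous on $[0,T]$. For a.e.~$t$, the chain rule, \eqref{eq:cov}, \eqref{eq:darcy} and \eqref{eq:wbeta} give
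\[
\frac{\der}{\der t}\int_\R\varphi\varrho_t\d x=\int_A\varphi'(u_t)\,\partial_tu_t\d y=\int_\R\varphi'w_t\varrho_t\d x=-\int_\R\varphi'\varrho_t\,\partial_x\big(f'(S_t)+V\big)\d x.
\]
This is the first equation of \eqref{eq:weak}. The same line with $(A^c,\mu,W)$ in place of $(A,\varrho,V)$ is the second.
\end{proof}

\end{document}
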